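\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNPpoly}{\mathsf{coNP/poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\URFC}{\textsc{Uniformly Rainbow Free Coloring}\xspace}
\newcommand{\CC}{\textsc{Constrained Coloring}\xspace}
\newcommand{\Col}{\textsc{Coloring}\xspace}
\newcommand{\SAT}{\textsc{SAT}\xspace}
\newcommand{\OR}{\textsc{or}\xspace}

\title{{\bf Short Proofs of Kernelization Bounds\\ for Constrained Coloring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Haviv (2026) on the kernel complexity of constrained coloring. The first concerns graph coloring with additional constraints from a permutation-invariant relation that defines an \OR of arity $k \geq 3$, and rules out compressions of size $O(n^{k-\eps})$ unless $\NP \subseteq \coNPpoly$. We prove it by a single reduction, in which the relation itself keeps the copies of each variable consistent. A small addition covers $k=2$ as well. The second theorem determines the optimal kernel exponent of every uniformly rainbow free coloring problem. We derive all of its non-trivial lower bounds from the first theorem, and its upper bounds from Gaussian elimination on boundary vectors modulo $2$, justified by the parity count behind Sperner's lemma. The only hardness result we use is the bound of Dell and van Melkebeek for $k$-\SAT.
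\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem with $n$ variables and constraints of arity $r$ has $O(n^r)$ distinct constraints. The theory of {\em kernelization} asks how far this exponent can be lowered by a polynomial-time algorithm that preserves the answer (see, e.g.,~\cite{KernelBook19}). Dell and van Melkebeek~\cite{DellM14} showed that for $k$-\SAT with $k \geq 3$ it cannot be lowered at all, unless $\NP \subseteq \coNPpoly$. For other problems, such as Not All Equal satisfiability, Jansen and Pieterse~\cite{JansenP17,JansenP19sparse} obtained savings through linear algebra. Over the Boolean domain, Chen, Jansen, and Pieterse~\cite{ChenJP20} proved a general lower bound in terms of the \OR relations that the constraints can express.

Graph coloring is a basic example over larger domains. For $q \geq 3$, the $q$-\Col problem is unlikely to have kernels of size $O(n^{2-\eps})$~\cite{JansenP17,JansenP19color}. Recently, Haviv~\cite{Haviv26} considered $q$-\Col with additional constraints from a fixed relation. He proved a general lower bound for such problems and determined the optimal exponent for the family of uniformly rainbow free coloring problems. From these two theorems he deduced nearly tight bounds for hypergraph coloring and for coloring graphs that are close to a disjoint union of cliques.

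\subsection{Our Contribution}

This paper offers simpler proofs of both theorems in their full generality. Below we state them, compare the proofs with those of~\cite{Haviv26}, and indicate which ingredients come from earlier work.

\subsubsection{Constrained Coloring}

\begin{definition}[\cite{Haviv26}]\label{def:CC}
Fix a relation $R \subseteq [q]^r$. An instance of $R$-\CC is a graph $G=(V,E)$ with a family $\calF \subseteq V^r$. A {\em solution} is a proper coloring $c:V \to [q]$ that maps each tuple of $\calF$, entry by entry, into $R$. The problem asks whether a solution exists.
\end{definition}

We call $R$ {\em permutation-invariant} if it is preserved by every permutation of the colors. An {\em \OR relation of arity $k$ is definable from $R$} if exactly one tuple outside $R$ lies in some product $D_1 \times \cdots \times D_r \subseteq [q]^r$ that has $k$ factors of size $2$ and $r-k$ factors of size $1$. For $k \geq 3$, the following is~\cite[Theorem~1.2]{Haviv26}.

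\begin{theorem}\label{thm:CC}
Let $k \geq 2$, and suppose that an \OR relation of arity $k$ is definable from a permutation-invariant relation $R \subseteq [q]^r$. Unless $\NP \subseteq \coNPpoly$, there is no $\eps>0$ for which $R$-\CC on $n$ vertices has a compression of size $O(n^{k-\eps})$.
\end{theorem}

The proof in~\cite{Haviv26} passes through a list-coloring problem. It makes $k$ copies of every literal, synchronizes them by two kinds of path gadgets that use a third color, and then replaces the lists by a clique of reference vertices. We keep the copies and the clique, and observe that the gadgets are unnecessary. The clique supplies constants, and an \OR with all but two inputs set to false is a binary clause, which can already force two copies to agree. The resulting reduction works for every $q \geq 2$.

The case $k=2$ is essentially known, by~\cite{JansenP19color} for $q \geq 3$ and by~\cite[Theorem~3.5]{ChenJP20} for $q=2$. The proof of the next theorem in~\cite{Haviv26} relies on these two results, the first of which is established by a cross-composition. We avoid both by applying our reduction to $4$-\SAT, after the standard step of naming each half of a clause by a new variable. For $q \geq 3$, this step uses the classical triangle gadget for disjunction (cf.~\cite{GareyJS76}).

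\subsubsection{Uniformly Rainbow Free Coloring}

Let $F=(F_1,\ldots,F_\ell)$ be a tuple of $d$-sets of vertices, not necessarily disjoint. It is {\em uniformly rainbow} under a coloring $c$ if $c(F_1)=\cdots=c(F_\ell)$ and this common set has $d$ colors.

\begin{definition}[\cite{Haviv26}]\label{def:URFC}
Fix positive integers $d$, $\ell$, and $q \geq d$. An instance of $(d,\ell,q)$-\URFC is a graph $G=(V,E)$ with a family $\calF$ of $\ell$-tuples of $d$-subsets of $V$. A {\em solution} is a proper coloring $c:V \to [q]$ under which no member of $\calF$ is uniformly rainbow. The problem asks whether a solution exists, and the instance is said to have $|E|+|\calF|$ {\em constraints}.
\end{definition}

\begin{definition}\label{def:eta}
For positive integers $d$, $\ell$, and $q \geq d$, let
\[
\kappa =
\begin{cases}
(d-1)\ell, & \text{if } q=d,\\
d\ell-1, & \text{if } q>d \text{ and } (\ell=1 \text{ or } q=d+1),\\
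d\ell, & \text{if } \ell \geq 2 \text{ and } q \geq d+2.
\end{cases}
\]
Call the triple $(d,\ell,q)$ {\em easy} if $q=1$, or if $q=2$ and $d\ell \leq 2$. Put $\eta=0$ for easy triples and $\eta=\max(\kappa,2)$ for all others.
\end{definition}
\noindent
A triple that is not easy has $\kappa \leq 1$ precisely when $\ell=1$, $d \leq 2$, and $q \geq 3$. Hence $\eta$ is the exponent of~\cite[Definition~1.5]{Haviv26}, and the following is~\cite[Theorem~1.6]{Haviv26}.

\begin{theorem}\label{thm:URFC}
Let $d$, $\ell$, and $q \geq d$ be positive integers. On $n$ vertices, $(d,\ell,q)$-\URFC has a kernel with $O(n^\eta)$ constraints. Unless $\NP \subseteq \coNPpoly$, there is no $\eps>0$ for which it has a compression of size $O(n^{\eta-\eps})$.
\end{theorem}

For the lower bounds, we merge the three \OR constructions of~\cite{Haviv26} into one and apply Theorem~\ref{thm:CC}. For the upper bounds, the original proof encodes colors by Vandermonde vectors over a field with at least $q$ elements and builds three polynomials from determinants. Our kernel needs no encoding of the colors. It lists the ways of deleting vertices from each constraint and keeps a basis of the resulting vectors over $\Ftwo$.

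Keeping a basis is the method of Jansen and Pieterse~\cite{JansenP17,JansenP19sparse}, and for $\ell=1$ and $q=d$ the size bound goes back to Lov\'asz's theorem on $d$-forests~\cite{Lovasz79} (see also~\cite{Parekh03}). Our analysis rests on the parity count from the usual proof of Sperner's lemma~\cite{Sperner28}, which appears as a polynomial over $\Ftwo$ in~\cite{JansenP19color}. What we add is that this one identity yields all the non-trivial upper bounds, with the case $q=d+1$ reduced to a telescoping sum.

\subsection{Outline}

Section~\ref{sec:prelim} recalls compressions and the one external theorem that we need. Section~\ref{sec:CC} proves Theorem~\ref{thm:CC}. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds of Theorem~\ref{thm:URFC}, and Section~\ref{sec:conclude} records two consequences.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\ldots,q\}$ and identify false and true with $0$ and $1$. The negation of a literal $y$ is $\overline{y}$. The relation $R$ and the integers $d,\ell,q,r,k$ are constants throughout.

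A {\em compression} of size $h$ for a parameterized problem is a polynomial-time algorithm that turns each instance with parameter $n$ into an equivalent instance, of total size at most $h(n)$, of some fixed problem. It is a {\em kernel} if the two problems are the same. Our parameter is always the number of vertices or variables. Suppose that a polynomial-time reduction from $Q$ to $Q'$ takes parameter $n$ to parameter $O(n^s)$. Then for every $t>0$, composing it with a compression of size $O(n^t)$ for $Q'$ gives a compression of size $O(n^{st})$ for $Q$.

The $k$-\SAT problem asks whether a CNF formula with at most $k$ literals per clause is satisfiable. As in~\cite{Haviv26}, our starting point is the following.

\begin{theorem}[\cite{DellM14}]\label{thm:SAT}
Let $k \geq 3$ and $\eps>0$. If $k$-\SAT on $n$ variables has a compression of size $O(n^{k-\eps})$, then $\NP \subseteq \coNPpoly$.
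\end{theorem}

\section{The Lower Bound for Constrained Coloring}\label{sec:CC}

This section proves Theorem~\ref{thm:CC}, first for $k \geq 3$ and then for $k=2$. Fix $R$ and $k$ as in the theorem. After reordering the coordinates, we have two-element sets $D_j=\{\alpha_j,\beta_j\}$ for $j \leq k$ and singletons $D_j=\{\alpha_j\}$ for $j>k$, such that $\alpha=(\alpha_1,\ldots,\alpha_r)$ is the only tuple of $D_1 \times \cdots \times D_r$ outside $R$.

\subsection{The Reduction}

Given a $k$-\SAT formula $\varphi$ on $n$ variables, we build in polynomial time an instance $I(\varphi)$ with $q+2kn$ vertices. Its graph has a clique $z_1,\ldots,z_q$ and a vertex $v_{y,j}$ for every literal $y$ and every $j \in [k]$. The vertex $v_{y,j}$ is adjacent to $v_{\overline{y},j}$ and to all $z_a$ with $a \notin D_j$.

Let $\bot$ denote the constant false, and let $v_{\bot,j}$ be another name for $z_{\alpha_j}$. When each of $y_1,\ldots,y_k$ is a literal or $\bot$, put
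\[
t(y_1,\ldots,y_k) = (v_{y_1,1},\ldots,v_{y_k,k},z_{\alpha_{k+1}},\ldots,z_{\alpha_r}).
\]
The family $\calF$ consists of the tuples $t(y_1,\ldots,y_k)$ of two types.
\begin{enumerate}
\item For every clause of $\varphi$, take its literals, padded with $\bot$ to length $k$.
\item For every literal $y$ and every $2 \leq j \leq k$, take $y_1=y$, $y_j=\overline{y}$, and $\bot$ elsewhere.
\end{enumerate}

Call a coloring {\em normalized} if it gives each $z_a$ the color $a$. Since $R$ is permutation-invariant, any solution becomes a normalized solution after renaming the colors. For a truth assignment $\sigma$, let $c_\sigma$ be the normalized coloring that gives $v_{y,j}$ the color $\beta_j$ if $\sigma(y)=1$ and $\alpha_j$ otherwise.

\begin{lemma}\label{lemma:encode}
The normalized solutions of $I(\varphi)$ are exactly the colorings $c_\sigma$ with $\sigma$ satisfying $\varphi$.
\end{lemma}

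\begin{proof}
A normalized coloring is proper if and only if each pair $v_{y,j},v_{\overline{y},j}$ receives the two colors of $D_j$. Such colorings therefore correspond to sequences $\sigma_1,\ldots,\sigma_k$ of truth assignments, where $\sigma_j(y)=1$ exactly when $v_{y,j}$ has color $\beta_j$. This rule also holds for $y=\bot$. The colors of $t(y_1,\ldots,y_k)$ lie in $D_1 \times \cdots \times D_r$, so they form a tuple of $R$ if and only if
\[
\sigma_1(y_1) \vee \cdots \vee \sigma_k(y_k)=1.
\]
Thus the tuples of type~2 say that $\sigma_1(y) \geq \sigma_j(y)$ for all literals $y$ and all $j$. As the literals are closed under negation, this means that $\sigma_1=\cdots=\sigma_k$. Given this, the tuples of type~1 say that the common assignment satisfies $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CC} for $k \geq 3$]
By Lemma~\ref{lemma:encode}, the map $\varphi \mapsto I(\varphi)$ reduces $k$-\SAT on $n$ variables to $R$-\CC on $O(n)$ vertices. Apply Theorem~\ref{thm:SAT}.
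\end{proof}

\subsection{Arity Two}

Now let $k=2$. We will write each clause of length four as a disjunction of two new variables, which the next lemma ties to the old ones. A {\em gadget} is a set of new vertices, edges, and tuples. A coloring {\em extends} to it if the new vertices can be colored so as to satisfy the new edges and tuples.

\begin{lemma}\label{lemma:gadget}
Let $\psi$ be a $2$-\SAT formula, let $p$ be one of its variables, and let $y,y'$ be literals of other variables. One can attach to $I(\psi)$ a gadget with at most two new vertices, such that for every assignment $\sigma$:
\begin{enumerate}
\item If $\sigma(p)=1$ and $\sigma(y)=\sigma(y')=0$, then $c_\sigma$ does not extend to the gadget.
\item If $\sigma(p)=\sigma(y) \vee \sigma(y')$, then $c_\sigma$ extends to the gadget.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q \geq 3$, and pick a color $\gamma \notin D_1$. Add vertices $s,s'$ that form a triangle with $v_{p,1}$. Join $s$ to $v_{y,1}$, join $s'$ to $v_{y',1}$, and join both to all $z_a$ with $a \notin D_1 \cup \{\gamma\}$. If $y$ and $y'$ are false, then $s$ and $s'$ must take the colors $\beta_1$ and $\gamma$, which is possible exactly when $p$ is false. If $p$ is true and, say, $y$ is true, give $s$ the color $\alpha_1$ and $s'$ the color $\gamma$.

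Suppose that $q=2$. Add one tuple, obtained from $t(y,y')$ by replacing each $z_{\beta_1}$ with $v_{p,1}$ and each $z_{\alpha_1}$ with $v_{\overline{p},1}$. If $p$ is true, the replacement changes no color, so the tuple is satisfied exactly when $y$ or $y'$ is true. If $p,y,y'$ are all false, then swapping the two colors turns the colors of the tuple into $(\beta_1,\beta_2,\alpha_3,\ldots,\alpha_r) \in R$, so it is satisfied by permutation-invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CC} for $k=2$]
Let $\varphi$ be a $4$-\SAT formula on $n$ variables. By repeating literals, we may assume that all clauses have length four. Introduce a variable $p_{y,y'}$ for each ordered pair of literals. Let $\psi$ be the formula on the old and new variables in which each clause $y_1 \vee y_2 \vee y_3 \vee y_4$ of $\varphi$ is replaced by $p_{y_1,y_2} \vee p_{y_3,y_4}$. Attach to $I(\psi)$ the gadget of Lemma~\ref{lemma:gadget} for every triple $(p_{y,y'},y,y')$. The resulting instance has $O(n^2)$ vertices.

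If $\sigma$ satisfies $\varphi$, set $\sigma(p_{y,y'})=\sigma(y) \vee \sigma(y')$. Then $\sigma$ satisfies $\psi$, and the solution $c_\sigma$ of $I(\psi)$ extends to all the gadgets. Conversely, by Lemma~\ref{lemma:encode}, a normalized solution restricts to $c_\sigma$ for some $\sigma$ satisfying $\psi$. The gadgets force $\sigma(p_{y,y'}) \leq \sigma(y) \vee \sigma(y')$, so $\sigma$ satisfies $\varphi$.

A compression of size $O(N^{2-\eps})$ on $N$ vertices, where we may assume $\eps<1$, would therefore compress $4$-\SAT to size $O(n^{4-2\eps})$. Apply Theorem~\ref{thm:SAT}.
\end{proof}

\section{Lower Bounds for Uniformly Rainbow Free Coloring}\label{sec:lower}

This section derives the lower bounds of Theorem~\ref{thm:URFC} from Theorem~\ref{thm:CC}. Let $U \subseteq [q]^{d \times \ell}$ be the permutation-invariant relation of all matrices except those whose columns are orderings of one and the same $d$-set of colors.

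\begin{lemma}\label{lemma:OR}
An \OR relation of arity $\kappa$ is definable from $U$.
\end{lemma}

\begin{proof}
Define $b \in [q]^\ell$ by
\[
b=
\begin{cases}
(1,1,\ldots,1), & \text{if } q=d \text{ or } \ell=1,\\
(1,d+1,\ldots,d+1), & \text{if } \ell \geq 2 \text{ and } q=d+1,\\
(d+2,d+1,\ldots,d+1), & \text{if } \ell \geq 2 \text{ and } q \geq d+2.
\end{cases}
\]
Put $D_{1,j}=\{1,b_j\}$, and $D_{i,j}=\{1,i\}$ for $i \geq 2$. Exactly $\kappa$ of these sets have size $2$. Their product contains the matrix with entries $M_{i,j}=i$, which is not in $U$. Conversely, let $M \notin U$ lie in the product. If a color $a>d$ occurs in $M$, then it occurs in every column, necessarily in the first row. This gives $b=(a,\ldots,a)$, which is false. Hence the first row consists of ones, and since no column repeats a color, $M_{i,j}=i$ for all $i$ and $j$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:URFC}]
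For easy triples the claim is trivial, since a size bound that tends to $0$ cannot separate large edgeless graphs from large complete graphs. Assume that the triple is not easy.

Suppose that $\kappa \geq 2$. In an instance of $U$-\CC, a matrix that repeats a vertex within a column is always satisfied and may be deleted. Reading the columns of the remaining matrices as sets gives an equivalent instance of $(d,\ell,q)$-\URFC on the same graph. Now apply Lemma~\ref{lemma:OR} and Theorem~\ref{thm:CC}.

Otherwise, $\eta=2$ and $q \geq 3$. The product $\{1,2\} \times \{1,3\}$ defines an \OR of arity $2$ from the non-equality relation on $[q]$. Constraints of this relation are just edges, apart from pairs $(v,v)$, which are unsatisfiable. So Theorem~\ref{thm:CC} gives the required bound already for $q$-\Col, that is, for instances with $\calF=\emptyset$.
\end{proof}

\section{Upper Bounds for Uniformly Rainbow Free Coloring}\label{sec:upper}

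This section constructs the kernel of Theorem~\ref{thm:URFC}. All sums are taken in $\Ftwo$.

\subsection{Faces and Parity}

Let $|V|=n$, and let $F=(F_1,\ldots,F_\ell)$ be a tuple of $d$-subsets of $V$. Following the three cases in the definition of $\kappa$, we define the {\em faces} of $F$.
\begin{itemize}
\item If $q=d$, a face is a tuple obtained by deleting one vertex from each set $F_j$.
\item If $q>d$, and $\ell=1$ or $q=d+1$, a face is a tuple obtained by deleting one vertex from just one of the sets $F_j$.
\item Otherwise, the only face is $F$ itself.
\end{itemize}
The sizes of the sets in a face add up to $\kappa$, so there are $O(n^\kappa)$ possible faces. Let $\partial F$ be the vector over $\Ftwo$, indexed by the possible faces, that has ones at the faces of $F$.

\begin{lemma}\label{lemma:parity}
Fix a coloring $c:V \to [q]$ and a set $T$ of $d-1$ colors. Let $u(F)=1$ if $F$ is uniformly rainbow and its common color set contains $T$, and let $u(F)=0$ otherwise. Then there is a vector $w$ such that $u(F)=\sum_H w(H) \cdot (\partial F)(H)$ for all $F$.
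\end{lemma}

\begin{proof}
Let $\chi_S(A)$ be $1$ if $c(A)=S$ and $0$ otherwise. With $S$ ranging over the $q-d+1$ sets of $d$ colors that contain $T$, we have
\[
u(F)=\sum_S \prod_{j=1}^{\ell} \chi_S(F_j).
\]
Every $d$-set $A \subseteq V$ satisfies the parity identity
\begin{equation}\label{eq:parity}
\sum_S \chi_S(A) = \sum_{v \in A} \chi_T(A \setminus \{v\}).
\end{equation}
Indeed, if $T \not\subseteq c(A)$, all terms vanish. If $c(A)=T$, exactly two vertices of $A$ share a color, so the left side vanishes and the right side has two nonzero terms. If $T \subsetneq c(A)$, each side has one nonzero term.

If $q=d$ or $\ell=1$, then $u(F)=\prod_j \sum_S \chi_S(F_j)$, because there is only one set $S$ or only one factor. Substituting~\eqref{eq:parity} and expanding shows that $w(H)=\prod_j \chi_T(H_j)$ works.

If $q=d+1$, there are two sets, $S$ and $S'$. Writing $x_j=\chi_S(F_j)$ and $y_j=\chi_{S'}(F_j)$, we telescope:
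\[
u(F) = x_1 \cdots x_\ell + y_1 \cdots y_\ell = \sum_{j=1}^{\ell} x_1 \cdots x_{j-1} \, (x_j+y_j) \, y_{j+1} \cdots y_\ell.
\]
Substituting~\eqref{eq:parity} for $x_j+y_j$ shows that we may take
\[
w(H)=\prod_{i<j} \chi_S(H_i) \cdot \chi_T(H_j) \cdot \prod_{i>j} \chi_{S'}(H_i),
\]
where $j$ is the unique index with $|H_j|=d-1$.

In the remaining case, $F$ is its own only face, and we take $w=u$.
\end{proof}

\subsection{The Kernel}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:URFC}]
For an easy triple, either there is only one coloring to check, or each constraint involves at most two Boolean variables and the instance is one of $2$-\SAT. The problem is then solvable in polynomial time, so it has a kernel of constant size.

For the other triples, given $(G,\calF)$, use Gaussian elimination to find a subfamily $\calF' \subseteq \calF$ whose vectors $\partial F$ form a basis of the span of $\{\partial F \mid F \in \calF\}$. Return $(G,\calF')$. This takes polynomial time and leaves $O(n^2+n^\kappa)=O(n^\eta)$ constraints.

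Every solution of $(G,\calF)$ is a solution of $(G,\calF')$. Conversely, suppose that some $F \in \calF$ is uniformly rainbow under a coloring $c$, and let $T$ consist of $d-1$ of its colors. Then $u(F)=1$ in Lemma~\ref{lemma:parity}. Write $\partial F=\partial F^{1}+\cdots+\partial F^{m}$ with $F^{1},\ldots,F^{m} \in \calF'$. The lemma gives $u(F^{1})+\cdots+u(F^{m})=1$, so some $F^{i}$ is uniformly rainbow under $c$. Hence the two instances have the same solutions.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

The proofs above also give the two refinements of these theorems that appear in~\cite{Haviv26}. First, for $k \geq 3$, permutation-invariance served only to normalize solutions. If lists of allowed colors are available, giving each $z_a$ the list $\{a\}$ does the same job. So Lemma~\ref{lemma:encode} also yields the list-coloring bound for arbitrary relations~\cite[Theorem~3.2]{Haviv26}.

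Second, whenever $\eta \geq 2$, our kernel only discards tuples and preserves the set of solutions, as in~\cite[Theorem~5.4]{Haviv26}. The applications to uniform hypergraphs and to graphs close to a disjoint union of cliques therefore follow by the reductions of~\cite[Section~6]{Haviv26}, with Theorem~\ref{thm:SAT} as the only imported hardness result.

\end{document}
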